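# Overlapping subsamples remove the split-sample phase transition in PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandak and Yun computed the limiting distance between the principal subspaces of two disjoint subsamples in the spiked covariance model. They showed that no disjoint split sees spikes below $1+\sqrt{2p/n}$, although the full sample sees spikes down to $1+\sqrt{p/n}$. We compute this distance for overlapping subsamples, uniformly through the phase transition and for subspaces of growing dimension. If each subsample leaves out only $m=n^{2/3+\epsilon}$ observations, their criterion, with no penalty, detects every spike above $1+\sqrt{p/n}+O(n^{-1/3+\epsilon})$. The exponent $2/3$ is optimal, and the squared overlaps of the leading noise eigenvectors decay at the sharp rate $n^2/m^3$. In the setting of Chandak and Yun, four moments suffice instead of all moments.

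## 1. Setting and results

Fix $\tau\in(0,1/3]$ and an integer $r\ge0$. Let $Z$ be an $n\times p$ matrix with $\gamma=p/n\in[\tau,1/\tau]$. Its entries are i.i.d. and real, with mean 0, variance 1, and a law that does not depend on $n$. Let $x_k\in\mathbb R^p$ be the $k$-th row of $Z/\sqrt n$. The population covariance is
$$\Sigma=1+U\Theta U^T,\qquad \Theta=\operatorname{diag}(\theta_1,\dots,\theta_r),\qquad 1/\tau\ge\theta_1\ge\dots\ge\theta_r>0,$$
where $U$ is deterministic with orthonormal columns. The spike eigenvalues $1+\theta_j$ may depend on $n$ arbitrarily. Put $\theta_j=0$ for $j>r$.

For $I\subset[n]$ let $W_I=\sum_{k\in I}x_kx_k^T$ and $S_I=\Sigma^{1/2}W_I\Sigma^{1/2}$. Take deterministic sets $I_1,I_2\subset[n]$ of sizes $n_1,n_2\ge\tau n$, and let $I_0=I_1\cap I_2$ have size $n_0$. We write $W_b,S_b$ for $W_{I_b},S_{I_b}$. A row is *private* if it lies in exactly one of the two sets. Put
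$$m=\min(n_1,n_2)-n_0\ge1,\qquad t=\frac mn,\qquad \gamma_b=\frac p{n_b}\quad(b=1,2),\qquad \gamma_*=\frac{p\,n_0}{n_1n_2}.$$
In the *leave-$m$-out design*, $I_1$ and $I_2$ are the complements of two disjoint sets of size $m\le n/3$.

Let $v^{(b)}_1,v^{(b)}_2,\dots$ be orthonormal eigenvectors of $S_b$, in decreasing order of eigenvalue, chosen as measurable functions of $S_b$. Put $M_{ij}=\langle v_i^{(1)},v_j^{(2)}\rangle$. For a reference dimension $D\ge\max(r,1)$ and $0\le k\le D$, let $M_{[k]}=(M_{ij})_{i\le D,\,j\le k}$. The squared chordal ($q=2$) and Bures–Wasserstein ($q=1$) distances between the two principal subspaces are
$$L_q(k)=D+k-2\sum_i\sigma_i(M_{[k]})^q,$$
where $\sigma_i$ denotes the singular values. Finally, let
$$g(\theta;c)=\frac{(\theta^2-c)_+}{\theta(\theta+c)},\qquad g(0;c)=0 .$$

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\epsilon Y$ w.o.p. for every $\epsilon>0$.

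### Previous results

Chandak and Yun [CY, Theorem 4.2] assume that $I_1,I_2$ partition $[n]$, that $D$ and the spikes are fixed, that the aspect ratios converge, and that all moments are finite. They prove that, almost surely,
$$L_q(k)=D+k-2\sum_{j\le k}\big(g(\theta_j;\gamma_1)\,g(\theta_j;\gamma_2)\big)^{q/2}+o(1).$$
The equal split is the best partition, and it loses every spike with $\theta\le\sqrt{2\gamma}$. Spikes above this value are recovered by minimising $L_q$ with a suitable penalty [CY, Proposition 4.3 and Theorem 4.6]. The full-sample threshold is $\theta=\sqrt\gamma$, with a critical window of width $n^{-1/3}$ [BBP, Pa, BKYY]. Estimators based on eigenvalues reach that threshold [KN]. The question here is whether subspace agreement can.

For pure noise, the sensitivity of the top eigenvector to small changes of the matrix goes back to [Ch, BLZ]. Wang [Wa] found the threshold $n^{5/3}$ for resampling randomly chosen *entries* of a data matrix. Zhu and Kunisky [ZK] resample small blocks of Wigner matrices. Bao, Cipolloni, Erdős, Henheik and Kolupaiev [BCEHK] delete $m$ rows and columns of a Wigner matrix. They find the threshold $m=n^{2/3}$ and bound the squared overlap by $O_\prec(n^{2/3}/m)$.

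Overlaps have also been computed in the bulk for Gaussian submatrices [AA], and for correlated spiked GOE matrices [PR]. None of these works treats overlapping samples from a spiked covariance model.

### New results

Define
$$h_j=\frac{g(\theta_j;\gamma_1)\,g(\theta_j;\gamma_2)}{g(\theta_j;\gamma_*)^2}\quad\text{if }\theta_j^2>\max(\gamma_1,\gamma_2),\qquad h_j=0\quad\text{otherwise},$$
and
$$\mathcal E_n=\max_{q=1,2}\ \max_{1\le k\le D}\ \frac1k\,\Big|L_q(k)-\Big(D+k-2\sum_{j\le k}h_j^{q/2}\Big)\Big|.$$

**Theorem 1.**

(a) Suppose that all moments are finite and that $D\le n^{-\epsilon}m^3/n^2$ for a fixed $\epsilon>0$. Then $\mathcal E_n\le\epsilon'$ w.o.p., for every fixed $\epsilon'>0$.

(b) Suppose only that $\mathbb EZ_{11}^4<\infty$, with $Z$ the upper left corner of an infinite i.i.d. array. If $m\ge\tau n$ and $D=o(n)$, then $\mathcal E_n\to0$ almost surely.

For disjoint samples $\gamma_*=0$ and $g(\theta_j;0)=1$ for $j\le r$, so Theorem 1 contains [CY, Theorem 4.2]. The spikes need not be separated from each other or from the critical values.

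**Corollary 2.** There is an absolute constant $c_0>0$ with the following property. Take the leave-$m$-out design with $m\le c_0n$, and let $\hat d$ minimise $L_1$ or $L_2$ over $\{0,\dots,D\}$. Then
$$\#\{j:\theta_j\ge\sqrt\gamma\,(1+2m/n)\}\ \le\ \hat d\ \le\ \#\{j:\theta_j>\sqrt\gamma\}.$$
This holds w.o.p. under the assumptions of Theorem 1(a). It holds almost surely for all large $n$ under those of Theorem 1(b).

With $m=\lceil n^{2/3+\epsilon}\rceil$, the unpenalised criterion therefore reaches the full-sample critical window, up to a factor $n^\epsilon$ in its width. The next theorem shows that the condition in Theorem 1(a) is sharp up to the factor $n^\epsilon$.

**Theorem 3.** Suppose that all moments are finite, and fix $\epsilon>0$.

(a) Suppose that $|\theta_l-\sqrt{\gamma_1}|\ge\tau t$ for all $l\le r$, and let $d=\#\{l:\theta_l>\sqrt{\gamma_1}\}$. Then, uniformly in $D,j\le p$,
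$$\sum_{d<i\le D}M_{ij}^2\prec \frac{Dn^2}{m^3}.$$

(b) In the leave-$m$-out design with $\Sigma=1$ and $n^\epsilon\le D\le\min(p,m^3/n^2)$, w.o.p.
$$c\,\frac{n^2}{m^3}\le\frac1{D^2}\sum_{i,j\le D}M_{ij}^2\le C\,\frac{n^2}{m^3},$$
where $c,C>0$ depend only on $\tau$.

(c) In the leave-$m$-out design with $\Sigma=1$, $D$ fixed and $m\le n^{2/3-\epsilon}$, we have $|M_{ii}|\to1$ in probability for every $i\le D$. Hence $\mathbb P(\hat d=D)\to1$, although there is no spike.

The rate $n^2/m^3$ is the cube of the bound proved in [BCEHK] for the analogous Wigner problem. We do not treat the window $m=n^{2/3+o(1)}$, or a non-white noise covariance.

**Method.** We add the private rows one at a time, moving the spectral parameter so that the resolvent is nearly a martingale. This gives a local law with *relative* error, valid for test vectors that depend on the shared rows. The argument is a discrete version of the method of characteristics; see [SW], and [MM] for its use with covariance matrices. The reduction of the spikes to an $r\times r$ matrix follows [BN, BKYY].

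## 2. Standard tools

Constants in $\lesssim$ and $\asymp$ depend only on $\tau$ and $r$, except that moment bounds also depend on the order of the moment and on the entry law. We write $\|\cdot\|_F$ for the Frobenius norm and $\lambda_i$ for eigenvalues in decreasing order. For $|I|=\alpha n\ge\tau n/2$ put
$$\gamma_I=\frac\gamma\alpha,\qquad \psi_I(\zeta)=\alpha(1+\zeta)\Big(1+\frac{\gamma_I}\zeta\Big),\qquad E_I=(\sqrt\alpha+\sqrt\gamma)^2 .$$
Then $\psi_I(\zeta)-E_I=\alpha(\zeta-\sqrt{\gamma_I})^2/\zeta$. We abbreviate $\psi_b=\psi_{I_b}$ and $E_b=E_{I_b}$.

We use the following known facts. The first three assume that all moments are finite.

**(Q)** For a deterministic complex matrix $B$ and $\ell\ge2$, we have $\|x_k^TBx_k-n^{-1}\operatorname{tr}B\|_{L^\ell}\le C_\ell\|B\|_F/n$ [BS, Lemma B.26]. Martingale differences $X_k$ satisfy Burkholder's inequality $\|\sum X_k\|_{L^\ell}^2\le C_\ell\sum\|X_k\|_{L^\ell}^2$.

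**(R)** For every $\epsilon>0$, w.o.p. $|\lambda_1(W_I)-E_I|\le n^{-2/3+\epsilon}$, and $E_I-\lambda_i(W_I)\asymp(i/n)^{2/3}$ for $n^\epsilon\le i\le p$. This follows from rigidity [BEKYY, Theorem 2.10] for $i\le\min(p,|I|)/2$, and by monotonicity for larger $i$.

**(TW)** Let $c_I=(\sqrt\alpha+\sqrt\gamma)(\alpha^{-1/2}+\gamma^{-1/2})^{1/3}$. The sequence $\big(n^{2/3}(\lambda_i(W_I)-E_I)/c_I\big)_{i\ge1}$ converges in finite-dimensional distributions to the Airy$_1$ point process. Its points are almost surely distinct and tend to $-\infty$ [RRV; BKYY, Section 8].

**(Y)** For corners of an infinite i.i.d. array with mean 0, variance $v$ and finite fourth moment, $\limsup\|Z\|/\sqrt n\le(1+\tau^{-1/2})\sqrt v$ almost surely [YBK].

For a resolvent $G=(W-z)^{-1}$ and a real vector $w$, we also use the identity $\operatorname{Im}w^TGw=\operatorname{Im}z\,\|Gw\|^2$. All moments are assumed finite from now on, except in the proof of Theorem 1(b).

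## 3. A conditional local law

Let $\beta$ be deterministic, with $|\beta|\lesssim1$ and $\operatorname{Im}\beta\le0$. Let $z_{k+1}=z_k+\beta/n$, with deterministic $\eta_k=\operatorname{Im}z_k>0$. Writing $x=x_{k+1}$, put
$$G_k=(W_{[k]}-z_k)^{-1},\qquad \tilde G_k=(W_{[k]}-z_{k+1})^{-1},\qquad \beta_k=(1+x^T\tilde G_kx)^{-1}.$$
The resolvent identity gives $\tilde G_k=(1+\frac\beta n\tilde G_k)G_k$. The Sherman–Morrison formula gives $G_{k+1}=\tilde G_k-\beta_k\tilde G_kxx^T\tilde G_k$. Hence
$$G_{k+1}-G_k=-\beta\,\tilde G_k\big(xx^T-\tfrac1n\big)\tilde G_k+(\beta-\beta_k)\,\tilde G_kxx^T\tilde G_k-\tfrac{\beta^2}{n^2}\,\tilde G_k^2G_k.\tag{1}$$

**Lemma 4.** Let $k_0\le N$ and $w,w'\in\mathbb C^p$. Suppose that $(w,w',z_{k_0},x_1,\dots,x_{k_0})$ is independent of $(x_{k_0+1},\dots,x_N)$. Suppose also that $|\beta_k-\beta|\prec\nu$ for $k_0\le k<N$, with $\nu$ deterministic, and that for a fixed $\epsilon>0$
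$$\Psi:=\nu\sum_{k=k_0}^N\frac1{n\eta_k}+\Big(\sum_{k=k_0}^N\frac1{(n\eta_k)^2}\Big)^{1/2}\le n^{-\epsilon}.$$
Then $|w^T(G_N-G_{k_0})w'|\prec\Psi\,\eta_{k_0}\|G_{k_0}w\|\,\|G_{k_0}w'\|$.

*Proof.* The matrix $G_{k_0}^*G_{k_0}$ is real. By taking real and imaginary parts, rescaling and polarising, we may therefore assume that $w=w'$ is real and that $F_k=w^TG_kw$ satisfies $\operatorname{Im}F_{k_0}=1$.

Let $T$ be the first $k\ge k_0$ with $|F_k-F_{k_0}|>1$. For $k<T$ we have $\|\tilde G_kw\|^2\lesssim\|G_kw\|^2\le2/\eta_k$. By (Q), on $\{k<T\}$ the three terms of (1) contribute to $F_{k+1}-F_k$ as follows:

- a martingale difference with $L^\ell$ norms $\lesssim1/(n\eta_k)$;
- a term $O_\prec(\nu/(n\eta_k))$;
- a term $O((n\eta_k)^{-2})$.

Burkholder's inequality gives $|F_{T\wedge N}-F_{k_0}|\prec\Psi$. In particular $T>N$ w.o.p. ∎

We now choose the path. Let $I'\subset I$ with $N=|I|=\alpha n\ge\tau n/2$. Relabel the rows so that $I'$ and $I$ are initial segments. Take
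$$\zeta=\sqrt{\gamma_I}+\delta+\mathrm i\sigma,\qquad 0<\sigma\le\delta\le2/\tau,\qquad \Phi:=(n\sigma^2\delta)^{-1/2}\le n^{-\epsilon},$$
and put
$$\xi=\gamma_I/\zeta,\qquad \beta=1+\xi,\qquad z_k=\beta\,(k/n+\gamma/\xi).$$
Then $z_N=\psi_I(\zeta)$, $-\gamma/z_0=1/\beta-1$ and $|\beta|\asymp1$. Moreover $\rho:=-\operatorname{Im}\beta=\gamma_I\sigma/|\zeta|^2\asymp\sigma$, and
$$\eta_k=\alpha\sigma-k\rho/n\asymp\sigma\big(\delta+(N-k)/n\big).\tag{2}$$

**Proposition 5.** Let $G=(W_I-\psi_I(\zeta))^{-1}$, $\omega=z_{|I'|}$ and $R=(W_{I'}-\omega)^{-1}$.

(i) $n^{-1}\operatorname{tr}G=1/\beta-1+O_\prec(1/(n\eta_N))$.

(ii) If $w,w'\in\mathbb C^p$ and the rows in $I'$ are jointly independent of the rows in $I\setminus I'$, then
$$|w^T(G-R)w'|\prec\Phi\operatorname{Im}\omega\,\|Rw\|\,\|Rw'\|\le\Phi\,\|Rw\|\,\|w'\|.$$

(iii) For deterministic real unit vectors $u,u'$, both $u^TGu'$ and $u^TRu'$ equal $\gamma^{-1}(1/\beta-1)\,u^Tu'+O_\prec(\Phi\sigma)$. Consequently, w.o.p.
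$$\|Gu\|^2\lesssim\frac1\delta,\qquad \|Ru\|^2\lesssim\frac1{\delta+|I\setminus I'|/n}.$$

Parts (i) and (iii) are forms of the local laws in [BEKYY]. We need them along the whole path, including small $k$, so we prove them together with (ii).

*Proof.* Put $\chi_k=\rho/(n\eta_k)$, which equals $1-\eta_{k+1}/\eta_k$ for $k<N$. By (2), for large $n$,
$$\frac{\eta_0}{\eta_N}\le n,\qquad \sum_{k\le N}\chi_k\lesssim\log n,\qquad \sqrt{\chi_k}\lesssim\rho\Phi,\qquad \frac1{n\eta_k}\lesssim\Phi\sqrt{\chi_k}.\tag{3}$$
Let $Y_k=n^{-1}\operatorname{tr}G_k-(1/\beta-1)$, so that $Y_0=0$. Fix $0<\kappa<\epsilon/4$, and let $T$ be the first $k$ with
$$|Y_k|>B_k:=\frac{n^{2\kappa}}{n\eta_k}\Big(\frac{\eta_0}{\eta_k}\Big)^\kappa .$$

Consider $k<T\wedge N$. By (3), $|Y_k|\le\sqrt{\chi_k}\lesssim\rho\Phi$. Since $\|G_k\|_F^2=\operatorname{Im}\operatorname{tr}G_k/\eta_k$ and $\operatorname{Im}(1/\beta)=\rho/|\beta|^2$, we obtain
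$$n^{-2}|\beta|^2\|\tilde G_k\|_F^2=(1+O(\Phi))\,\chi_k .$$
In particular $P_k=n^{-2}\operatorname{tr}\tilde G_k^2$ satisfies $|\beta^2P_k|\le(1+C\Phi)\chi_k$. The variables
$$e_k=x^T\tilde G_kx-n^{-1}\operatorname{tr}\tilde G_k,\qquad e_k'=n^{-1}x^T\tilde G_k^2x-P_k$$
are centred given $x_1,\dots,x_k$. By (Q), their conditional $L^\ell$ norms are $\lesssim\sqrt{\chi_k}$ and $\lesssim\sqrt{\chi_k}/(n\eta_k)$, respectively.

We have $1/\beta_k=1/\beta+Y_k+e_k+O(\chi_k)$, and therefore
$$\beta-\beta_k=\beta^2(Y_k+e_k)+O_\prec(\chi_k).\tag{4}$$
Taking the trace in (1) and using (4),
$$Y_{k+1}-Y_k=\beta^2P_kY_k+(\beta^2P_ke_k-\beta e_k')+O_\prec\Big(\frac{\chi_k}{n\eta_k}\Big).$$
The middle term is a martingale difference with $L^\ell$ norms $\lesssim\sqrt{\chi_k}/(n\eta_k)$. By Burkholder's inequality and (3), w.o.p., for all $k\le T\wedge N$,
$$|Y_k|\le(1+C\Phi)\sum_{j<k}\chi_jB_j+\frac{n^\kappa}{n\eta_k}\le\Big(\frac{1+C\Phi}{1+\kappa}+n^{-\kappa}\Big)B_k<B_k .$$
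The second inequality uses $\sum_{j<k}(\eta_j-\eta_{j+1})\eta_j^{-2-\kappa}\le\eta_k^{-1-\kappa}/(1+\kappa)$. Thus $T>N$ w.o.p. Since $\kappa$ is arbitrary, (i) follows.

By (3) and (4), $|\beta_k-\beta|\prec\rho\Phi$. So Lemma 4 applies on every segment of the path, with $\Psi\lesssim\Phi\log n$. The segment from $|I'|$ to $N$ gives (ii). The segments starting at $0$ give the first claim of (iii), because $G_0=-1/z_0$ and $\operatorname{Im}(-1/z_0)\asymp\sigma$. The norm bounds follow by taking imaginary parts and using (2). ∎

## 4. Two resolvent estimates

Put $\Lambda=\Theta(1+\Theta)^{-1}$, so that $\Sigma^{-1}=1-U\Lambda U^T$ and
$$\Sigma^{-1/2}(S_b-z)\Sigma^{-1/2}=W_b-z+zU\Lambda U^T.\tag{5}$$
Define $T_b(z)=\Lambda^{-1}+zU^T(W_b-z)^{-1}U$. In the notation of Section 3, we note that $\psi_I(\zeta)\,\gamma^{-1}(1/\beta-1)=-1-1/\zeta$.

**Lemma 6 (at the edge).** Let $n^{-1/3+\epsilon}\le s\le t$ and $z=\psi_b(\sqrt{\gamma_b}+(1+\mathrm i)s)$. Let $\Delta=\min_{l\le r}|\theta_l-\sqrt{\gamma_b}|$, with $\Delta=\infty$ if $r=0$. Let $w$ be a real unit vector which, jointly with the shared rows, is independent of the private rows of $I_b$. Then w.o.p.
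$$s^4\|(S_b-z)^{-1}w\|^2\lesssim\frac{s^3}{t^3}+\frac{s^3}{t(s+\Delta)^2}\lesssim\frac st .$$
The constants do not depend on $\epsilon$ or on the entry law.

Since $|z-E_b|\asymp s^2$, the spectral theorem gives, for each constant $C$,
$$\sum_{i:\,|\lambda_i(S_b)-E_b|\le Cs^2}\langle v_i^{(b)},w\rangle^2\lesssim (1+C)^2s^4\|(S_b-z)^{-1}w\|^2.\tag{6}$$

*Proof.* Apply Proposition 5 with $I=I_b$ and $\delta=\sigma=s$, where $I'$ is obtained by deleting $\lfloor m/2\rfloor$ private rows. By (2), $\operatorname{Im}z\asymp s^2$ and $\operatorname{Im}\omega\asymp st$. With $\alpha'=|I'|/n$,
$$\omega-E_{I'}=\frac{(\sqrt{\alpha'}\,\xi-\sqrt\gamma)^2}{\xi}=\frac{\gamma}{\sqrt{\gamma_b}}\Big(1-\sqrt{\alpha'/\alpha}\Big)^2+O(st).\tag{7}$$
The main term is $\asymp t^2$. If $s\le ct$ for a small constant $c$, then (R) shows that $\omega$ is at distance $\gtrsim t^2$ from the spectrum of $W_{I'}$. If $s>ct$, the same holds because $\operatorname{Im}\omega\gtrsim t^2$. Thus $\|R\|\lesssim t^{-2}$.

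Let $\tilde w=\Sigma^{-1/2}w$. By Proposition 5(ii) and (iii), w.o.p.
$$\|G\tilde w\|^2\le\frac{2\operatorname{Im}\omega}{\operatorname{Im}z}\|R\tilde w\|^2\lesssim\frac1{st^3},\qquad \|GU\|^2\lesssim\frac1s,\qquad \|U^TG\tilde w\|^2\lesssim\|RU\|_F^2\lesssim\frac1t .$$
Moreover $T_b(z)=\Theta^{-1}-\zeta^{-1}+O_\prec(\Phi s)$, and $|\theta_l^{-1}-\zeta^{-1}|\gtrsim|\theta_l-\zeta|\gtrsim s+\Delta$. Hence $\|T_b(z)^{-1}\|\lesssim1/(s+\Delta)$. Insert these four bounds into the Woodbury formula for (5):
$$\Sigma^{1/2}(S_b-z)^{-1}w=G\tilde w-zGU\,T_b(z)^{-1}U^TG\tilde w.\qquad∎$$

For $b,b'\in\{1,2\}$ put $\gamma_{bb'}=p|I_b\cap I_{b'}|/(n_bn_{b'})$. Then $\gamma_{bb}=\gamma_b$ and $\gamma_{12}=\gamma_*\le(1-t)\sqrt{\gamma_1\gamma_2}$. Also $\gamma_*\le\min(\gamma_1,\gamma_2)$.

**Lemma 7 (outside the spectrum).** W.o.p. the following holds for all $b,b'$ and all $\delta,\delta'\in[n^{-1/3+\epsilon},2/\tau]$. With $\zeta=\sqrt{\gamma_b}+\delta$, $\zeta'=\sqrt{\gamma_{b'}}+\delta'$, $z=\psi_b(\zeta)$, $z'=\psi_{b'}(\zeta')$ and $\phi=n^{-\epsilon/2}$,
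$$T_b(z)=\Theta^{-1}-\zeta^{-1}+O(\phi\delta),\tag{8}$$
$$zz'\,U^T(W_b-z)^{-1}(W_{b'}-z')^{-1}U=\frac{(1+\zeta)(1+\zeta')}{\zeta\zeta'-\gamma_{bb'}}+O\Big(\frac\phi{\sqrt{\delta\delta'}}\Big).\tag{9}$$
Here scalars stand for multiples of the $r\times r$ identity.

*Proof.* First replace $\zeta$ by $\zeta+\mathrm i\phi\delta$, and $\zeta'$ by $\zeta'-\mathrm i\phi\delta'$. Apply Proposition 5 to both samples with $I'=I_b\cap I_{b'}$, using complex conjugation for the second. In both cases $\Phi\le\phi^2$. We mark the quantities $G,R,\omega,\alpha,\beta,\xi$ of the second sample by primes. Part (iii) gives (8) at the shifted point.

Let $u,u'$ be columns of $U$. The vector $G'u'$ depends only on rows outside $I_b\setminus I'$, and $Ru$ depends only on rows in $I'$. Two applications of part (ii), with the norm bounds of part (iii), give
$$u^TGG'u'=u^TRR'u'+O_\prec\big(\phi^2/\sqrt{\delta\delta'}\big).$$
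Now $R$ and $R'$ are resolvents of the same matrix, so $RR'=(R-R')/(\omega-\omega')$. The points $\omega,\omega'$ lie in opposite half-planes, so (2) gives $|\omega-\omega'|\gtrsim\phi(\delta^2+\delta'^2)$. By part (iii), up to another error $O_\prec(\phi^2/\sqrt{\delta\delta'})$, the number $u^TRR'u'$ equals $u^Tu'$ times
$$\frac{1/\beta-1/\beta'}{\gamma(\omega-\omega')}=\frac1{\alpha\alpha'\beta\beta'(\zeta\zeta'-\gamma_{bb'})}.$$
Here we used $\omega-\omega'=(\xi-\xi')\big(|I'|/n-\gamma/(\xi\xi')\big)$. Since $z=\alpha\beta(1+\zeta)$, this is (9) at the shifted points.

Undoing the shift moves $z$ by $O(\phi\delta^2)$. By (R), the real point $z$ is at distance $\gtrsim\delta^2$ from the spectrum of $W_b$. By the resolvent identity, $Gu$ therefore changes by $O(\phi/\sqrt\delta)$, and $u^TGu'$ changes by $O(\phi\delta)$. The same holds for $G'$. Since $\zeta\zeta'-\gamma_{bb'}\gtrsim\delta+\delta'$ at the real points, the main terms also change by at most the stated errors.

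On the event in (R), all quantities are $n^C$-Lipschitz in $(\delta,\delta')$. A union bound over a grid makes the estimates simultaneous. ∎

## 5. Proof of Theorem 1 and Corollary 2

### 5.1 A deterministic argument

Consider a sequence of realisations, and of scales $s\le t$, with the following properties for $b=1,2$.

- **(H1)** $\lambda_1(W_b)\le E_b+o(s^2)$ and $\lambda_D(W_b)\ge E_b-s^2$.
- **(H2)** (8) and (9) hold for all $\delta,\delta'\in[s/2,2/\tau]$, with some $\phi=o(1)$.
- **(H3)** $s^4\|(S_b-z)^{-1}w\|^2\lesssim s/t$, for $z$ as in Lemma 6 and every $w=v_j^{(3-b)}$.

Put $\delta_i^{(b)}=\theta_i-\sqrt{\gamma_b}$. Call $i\le D$ *strong for $b$* if $\delta_i^{(b)}\ge s$, and *weak for $b$* otherwise.

**Lemma 8.** Assume (H1) and (H2). If $i$ is strong for $b$, then $\lambda_i(S_b)=\psi_b(\zeta)$ with $\zeta=\theta_i+o(\delta_i^{(b)})$. If $i$ is weak for $b$, then $|\lambda_i(S_b)-E_b|\lesssim s^2$.

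*Proof.* Let $z>\lambda_1(W_b)$. By (5) and Sylvester's law of inertia, the number of eigenvalues of $S_b$ above $z$ equals the number of eigenvalues of $z\Lambda^{1/2}U^T(z-W_b)^{-1}U\Lambda^{1/2}$ above 1. This is the number of negative eigenvalues of $T_b(z)$.

For strong $i$, count these using (8) at $\zeta=\theta_i\pm c\,\delta_i^{(b)}$, with $c>0$ an arbitrarily small constant. There are at most $i-1$ at the upper point and at least $i$ at the lower point. This proves the first claim.

At $\zeta=\sqrt{\gamma_b}+2s$ the count is at most the number of strong indices. This gives the upper bound for weak $i$. The lower bound follows from (H1), because $\Sigma\succeq1$ implies $\lambda_i(S_b)\ge\lambda_i(W_b)$. ∎

**Proposition 9.** If (H1)–(H3) hold and $s=o(t)$, then $\mathcal E_n\to0$.

*Proof. Step 1: weak indices.* By Lemma 8, (6) and (H3),
$$\max_j\sum_{i\text{ weak for }1}M_{ij}^2=o(1),\qquad \max_i\sum_{j\text{ weak for }2}M_{ij}^2=o(1).\tag{10}$$
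At most $r$ indices are strong. Hence the columns of $M_{[D]}$ that are weak for 2 have norm $o(1)$, uniformly. Whenever $h_j\ne0$, the bound $\gamma_*\le(1-t)\sqrt{\gamma_1\gamma_2}$ gives
$$h_j\lesssim\frac{\delta_j^{(1)}\delta_j^{(2)}}{(\delta_j^{(1)}+\delta_j^{(2)}+t)^2}.\tag{11}$$
Thus $h_j\lesssim s/t$ if $j$ is weak for either sample.

*Step 2: strong indices.* Let $i$ be strong for $b$, and let $j$ be strong for $b'$. Write $v=v_i^{(b)}$, $\delta=\delta_i^{(b)}$ and $\lambda_i(S_b)=z=\psi_b(\zeta)$. Put $y=\Sigma^{1/2}v$ and $a=\Lambda U^Ty\in\mathbb R^r$. Use primes for the same objects attached to $(b',j)$.

By (5), $y=-z(W_b-z)^{-1}Ua$. Hence $a\ne0$ and $T_b(z)a=0$. By (8) and Lemma 8,
$$\Lambda^{-1}a=(1+1/\zeta)a+o(\delta)\|a\|,\qquad \|(\Theta-\theta_i)a\|=o(\delta)\|a\|.\tag{12}$$
We have $\langle v,v'\rangle=y^T\Sigma^{-1}y'=y^Ty'-a^T\Lambda^{-1}a'$. Evaluate the first term by (9) and the second by (12), and then replace $\zeta,\zeta'$ by $\theta_i,\theta_j$ using Lemma 8. This gives
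$$\langle v,v'\rangle=Q_{bb'}(\theta_i,\theta_j)\,a^Ta'+o\Big(\frac{\|a\|\|a'\|}{\sqrt{\delta\delta'}}\Big),\qquad Q_{bb'}(\theta,\theta')=\frac{(1+\theta)(\theta+\gamma_{bb'})}{\theta(\theta\theta'-\gamma_{bb'})}.$$
Taking $v'=v$ shows that $\|a\|^2=(1+o(1))/Q_{bb}(\theta_i,\theta_i)\asymp\delta$. With $e_i^{(b)}=a/\|a\|$, we conclude that
$$\langle v,v'\rangle=K(\theta_i,\theta_j)\,\langle e_i^{(b)},e_j^{(b')}\rangle+o(1),$$
where
$$K(\theta,\theta')=\frac{\sqrt{(\theta^2-\gamma_b)_+(\theta'^2-\gamma_{b'})_+}}{\theta\theta'-\gamma_{bb'}}\cdot\frac{\theta+\gamma_{bb'}}{\sqrt{(\theta+\gamma_b)(\theta'+\gamma_{b'})}}\sqrt{\frac{\theta'(1+\theta)}{\theta(1+\theta')}}.$$
Both $K(\theta_i,\theta_j)$ and $K(\theta_j,\theta_j)$ are bounded. The latter equals $1$ if $b=b'$, and $\sqrt{h_j}$ otherwise.

We may replace $K(\theta_i,\theta_j)$ by $K(\theta_j,\theta_j)$. To see this, note that (12) gives
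$$(\theta_i-\theta_j)\langle e_i^{(b)},e_j^{(b')}\rangle=o(\delta+\delta').$$
Along any subsequence on which the inner product stays away from zero, we therefore have $\theta_i-\theta_j=o(\theta_i\theta_j-\gamma_{bb'})$. The formula for $K$ then gives $K(\theta_i,\theta_j)-K(\theta_j,\theta_j)\to0$. Consequently, for strong indices,
$$\langle e_i^{(b)},e_j^{(b)}\rangle=\mathbf 1_{i=j}+o(1),\qquad M_{ij}=\sqrt{h_j}\,\langle e_i^{(1)},e_j^{(2)}\rangle+o(1).\tag{13}$$

*Step 3: the Gram matrix.* We claim that, for $j,j'$ strong for 2,
$$\sum_{i\le D}M_{ij}M_{ij'}=h_j\mathbf 1_{j=j'}+o(1).\tag{14}$$
By (10), only the indices $i$ that are strong for 1 matter. It suffices to argue along a subsequence on which the strong sets are constant and the following converge: the numbers $h_j$, the vectors $e_i^{(b)}$, and the ratios $|\theta_l-\theta_j|/\delta_j^{(2)}\in[0,\infty]$. In this step, constants may depend on the subsequence.

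If $h_j\to0$, then (14) follows from (13). Otherwise (11) gives $\delta_j^{(1)}\asymp\delta_j^{(2)}\gtrsim t$. Let
$$B=\{l\le r:\ \theta_l-\theta_j=o(\delta_j^{(2)})\}.$$
Every $i\in B$ is strong for both samples, and by (12) the limits of $e_i^{(1)}$ and $e_i^{(2)}$ are supported in $B$. By (13), the limits of $e_i^{(1)}$, $i\in B$, form an orthonormal basis of $\mathbb R^B$. This space contains the limit of $e_j^{(2)}$. Now (13) and Parseval's identity give (14).

By (14), the strong columns of $M_{[k]}$ form a matrix with singular values $\sqrt{h_j}+o(1)$. By Step 1, the weak columns change the nuclear norm, the squared Frobenius norm and $\sum_{j\le k}h_j^{q/2}$ by at most $k\cdot o(1)$, uniformly in $k$. ∎

### 5.2 Proof of Theorem 1

(a) Take $s=n^{-\epsilon/6}t$. The assumption on $D$ gives $s\ge n^{\epsilon/6}(D/n)^{1/3}$. By (R) and Lemmas 6 and 7, (H1)–(H3) hold w.o.p., with deterministic error terms. Proposition 9 applies to every sequence of realisations in these events. So $\mathcal E_n\to0$ uniformly on them.

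(b) Let $Z^A$ be obtained from $Z$ by truncating the entries at a large constant $A$, centring, and normalising the variance. The entries of $Z-Z^A$ are i.i.d. and centred, with finite fourth moment, and their variance tends to 0 as $A\to\infty$. The norm of a submatrix is at most the norm of the matrix, so (Y) gives, almost surely,
$$\lim_{A\to\infty}\limsup_{n\to\infty}\big(\|W_b-W_b^A\|+\|S_b-S_b^A\|\big)=0.\tag{15}$$

Fix a constant $s\le\tau$. The matrix $Z^A$ has bounded entries, so (R) and Lemmas 6 and 7 apply to it. In Lemma 6 we may take for $w$ any eigenvector $v_j^{(3-b)}$ of the *untruncated* other sample. By Borel–Cantelli, these estimates hold almost surely for all large $n$.

For fixed $s$, all resolvents involved have bounded norm, and the constant in Lemma 6 does not depend on $A$. We can therefore transfer the estimates to $Z$ by (15), letting $n\to\infty$ and then $A\to\infty$ through the integers. Thus (H1)–(H3) hold almost surely for each fixed $s$, with a constant in (H3) that does not depend on $s$. Here (H1) uses $D=o(n)$.

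Intersect these events over all rational $s\in(0,\tau]$. For each outcome in the intersection, (H1)–(H3) remain true for some sequence $s=s_n\to0$ that decreases slowly enough. Since $t\ge\tau$, Proposition 9 applies. ∎

### 5.3 Proof of Corollary 2

Let $d_-$ and $d_+$ be the lower and upper counts in the statement. In this design $\gamma_1=\gamma_2=\gamma/(1-t)$ and $\gamma_*=\gamma(1-2t)/(1-t)^2$. For $\theta_j^2>\gamma_1$,
$$\sqrt{h_j}=\frac{\theta_j^2-\gamma_1}{\theta_j^2-\gamma_*}\cdot\frac{\theta_j+\gamma_*}{\theta_j+\gamma_1}.$$
The first factor increases with $\theta_j$, and equals $3/4+O(t)$ at $\theta_j=\sqrt\gamma(1+2t)$. The second is at least $\gamma_*/\gamma_1=1-O(t)$. These constants are absolute. For small $c_0$ we thus have $\sqrt{h_j}\ge0.72$ for $j\le d_-$, so that $h_j^{q/2}>0.51$. Theorem 1 now gives $L_q(k)>L_q(d_-)$ for $k<d_-$.

For $j>d_+$ we have $h_j=0$. So for $k>d_+$,
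$$L_q(k)-L_q(d_+)\ge k-d_+-2k\mathcal E_n\ge k\Big(\frac1{r+1}-2\mathcal E_n\Big)>0.\qquad∎$$

## 6. Proof of Theorem 3

**(a)** Take $s=n^\kappa(D/n)^{1/3}$ with $\kappa>0$ arbitrary. If $s>t$, the sum is at most $1\le s^3/t^3$. Otherwise (H1) and (H2) hold w.o.p., and every $i$ with $d<i\le D$ is weak for 1. Then Lemma 8, (6), and Lemma 6 with $\Delta\ge\tau t$ bound the sum by $Cs^3/t^3=Cn^{3\kappa}Dn^2/m^3$.

**(b)** Write $E=E_1=E_2$. Let $s=c_1(D/n)^{1/3}\le t$, where the constant $c_1\le1$ is chosen below. The constants before that choice do not depend on $c_1$. All estimates hold w.o.p.

For integers $k,l\ge0$, let $A_{kl}$ be the sum of $M_{ij}^2$ over the pairs $i,j\le p$ with $|\lambda_i(W_1)-E|\le4^ks^2$ and $|\lambda_j(W_2)-E|\le4^ls^2$. By (R), there are $\lesssim8^lns^3$ such indices $j$. For each of them the sum over $i$ is $\lesssim8^ks^3/t^3$. This follows from Lemma 6 and (6) if $2^ks\le t$, and is trivial otherwise. Hence
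$$A_{kl}\lesssim8^{k+l}\,ns^6/t^3.\tag{16}$$

Apply Proposition 5 to both samples, with $\delta=\sigma=s$ and $I'=I_0$. The two resolvents $G,G'$ have the same spectral parameter $z$ and the same $R$. By part (ii), $\operatorname{Im}w^TGw\ge\frac12\operatorname{Im}w^TRw$ for each vector $w$ of an eigenbasis of $W_2$. The same holds for $G'$ and an eigenbasis of $W_0$. Therefore
$$\operatorname{tr}(\operatorname{Im}G\operatorname{Im}G')\ge\tfrac12\operatorname{tr}(\operatorname{Im}R\operatorname{Im}G')\ge\tfrac14\operatorname{tr}\big[(\operatorname{Im}R)^2\big].$$
As in (7), $|\omega-E_0|\lesssim t^2$ and $\operatorname{Im}\omega\asymp st$. By (R), at least $cnt^3$ eigenvalues of $W_0$ lie within $Ct^2$ of $\omega$. So
$$\operatorname{tr}\big[(\operatorname{Im}R)^2\big]\gtrsim nt^3\,\frac{(st)^2}{t^8}=\frac{ns^2}{t^3}.$$

On the other hand, $\operatorname{Im}(\lambda-z)^{-1}\lesssim s^{-2}\sum_{k\ge0}16^{-k}\mathbf 1\{|\lambda-E|\le4^ks^2\}$ for real $\lambda$. Expanding $\operatorname{tr}(\operatorname{Im}G\operatorname{Im}G')$ in the two eigenbases now gives
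$$ns^6/t^3\lesssim\sum_{k,l\ge0}16^{-k-l}A_{kl}.$$
By (16), the terms with $\max(k,l)>k_1$ contribute $O(2^{-k_1}ns^6/t^3)$. For a large constant $k_1$ it follows that $A_{k_1k_1}\gtrsim ns^6/t^3$.

Using (R), choose $c_1$ so small that $A_{k_1k_1}$ involves only indices at most $D$. Then choose a constant $k_2$ so large that $A_{k_2k_2}$ involves all of them. Thus
$$A_{k_1k_1}\le\sum_{i,j\le D}M_{ij}^2\le A_{k_2k_2},$$
and both ends are $\asymp ns^6/t^3\asymp D^2n^2/m^3$.

**(c)** We may assume $\epsilon\le1/3$. Fix $b$ and $i\le D$, and let $w$ be the $i$-th eigenvector of $W_0$. It suffices to show that $|\langle w,v_i^{(b)}\rangle|\to1$ in probability.

Relabel so that $I_0=[n_0]$ and $I_b=[n_b]$. Put
$$\kappa=\epsilon/6,\qquad \eta=n^{-2/3-\kappa},\qquad s=n^{-1/3+\kappa},\qquad \nu=s^3/\eta=n^{-1/3+4\kappa}.$$
We use Lemma 4 with the *real* velocity $\beta=1+\sqrt{p/n_0}$ and the path
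$$z_k=\lambda_i(W_0)+(k-n_0)\beta/n+\mathrm i\eta,\qquad n_0\le k\le n_b .$$

To check its hypothesis, let $\hat z=\psi_{[k]}(\sqrt{p/k}+(1+\mathrm i)s)$ and $\hat G=(W_{[k]}-\hat z)^{-1}$. Since $E_{[k]}=E_0+(k-n_0)\beta/n+O(t^2)$ and $t\le s$, (R) gives $|z_{k+1}-\hat z|\lesssim s^2$ w.o.p. Proposition 5(i) gives $n^{-1}\operatorname{tr}\hat G=1/\beta-1+O(s)$. Taking imaginary parts, $\|\hat G\|_F^2\lesssim n/s$.

By the resolvent identity, $\|\tilde G_k\|_F\lesssim(s^2/\eta)\|\hat G\|_F$. Hence
$$n^{-1}|\operatorname{tr}(\tilde G_k-\hat G)|\lesssim n^{-1}s^2\|\tilde G_k\|_F\|\hat G\|_F\lesssim\nu,\qquad n^{-1}\|\tilde G_k\|_F\lesssim\nu .$$
By (Q), $|\beta_k-\beta|\prec\nu$. Moreover $\Psi\lesssim(m\nu+\sqrt m)/(n\eta)\lesssim n^{-\kappa}$.

Since $w^TG_{n_0}w=\mathrm i/\eta$, Lemma 4 yields, with $\mu_i=\lambda_i(W_0)+t\beta$,
$$\sum_j\langle w,v_j^{(b)}\rangle^2\,\frac{\eta^2}{(\lambda_j(W_b)-\mu_i)^2+\eta^2}=1-o(1)\qquad\text{w.o.p.}$$
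So all but $o(1)$ of the mass of $w$ lies on eigenvalues within $\eta$ of $\mu_i$.

We have $\eta=o(n^{-2/3})$ and $E_b=E_0+t\beta+o(n^{-2/3})$. By (TW), with probability tending to 1, there is exactly one such eigenvalue $\lambda_{\pi(i)}(W_b)$ for each $i\le D$, and $\pi(1)<\dots<\pi(D)$. In particular $\pi(i)\ge i$, so $\lambda_i(W_b)\ge\mu_i-\eta$.

By (TW), $n^{2/3}(\lambda_i(W_b)-E_b)/c_{I_b}$ and $n^{2/3}(\mu_i-E_b)/c_{I_b}$ have the same limit law. With probability tending to 1, the first is at least the second minus $o(1)$. Comparing the expectations of their arctangents shows that their difference tends to 0 in probability. The limit points are distinct, so $\pi(i)=i$ with probability tending to 1.

This proves that $|M_{ii}|\to1$ in probability. It follows that $L_q(k)\to D-k$ in probability, and hence that $\mathbb P(\hat d=D)\to1$. ∎
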